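# Shorter Proofs of Kernel Bounds for Cycle Problems

Claude

*Autonomous unpublished manuscript*

**Abstract**

Bodlaender, Jansen, and Kratsch proved that HAMILTONIAN CYCLE has no polynomial kernel when parameterized by a modulator to an outerplanar graph, unless NP $\subseteq$ coNP/poly. They proved the same for DIRECTED HAMILTONIAN CYCLE and a modulator to a path. We obtain both theorems from one short composition, with no auxiliary problems and no undirected gadget analysis. The undirected bound holds even when deleting the modulator leaves a chain of hexagons. We also give short proofs of their polynomial kernels for LONG CYCLE parameterized by a vertex cover, the max leaf number, or a modulator to a cluster graph.

## 1 Introduction

Long paths and cycles are standard examples of the limits of preprocessing: with the solution size as parameter, finding them admits no polynomial kernel unless NP $\subseteq$ coNP/poly [1]. Bodlaender, Jansen, and Kratsch [2] showed that structural parameters give a more varied picture. Their main results are three polynomial kernels for LONG CYCLE [2, Theorems 3, 4, 6] and a lower bound for HAMILTONIAN CYCLE, in a directed and an undirected form [2, Theorems 7, 8].

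They do not designate a single main theorem. We concentrate on the lower bound, which has the most involved proof, but we prove all five statements in full.

1. We prove the directed lower bound by composing arbitrary instances of DIRECTED HAMILTONIAN CYCLE. The layout is due to [2]: the inputs lie along a path, they share the modulator, and a choice propagates through one of them. We find that directed 2-cycles suffice for the propagation, and that an ordinary input vertex can make the choice. This removes the bipartite $s$–$t$ path problem and its hardness proof, the selector vertex, and the five-condition criterion for recognizing a Hamiltonian path.

2. We deduce the outerplanar lower bound by the textbook reduction from directed to undirected Hamiltonicity [10]. Applied to the construction of [2], that reduction does not leave an outerplanar graph. The proof in [2] instead uses a second starting problem, a "domino" gadget, and a second composition with its own correctness proof. We need none of these.

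3. We shorten the kernels for the max leaf number and for cluster graphs, keeping the marking and binary encoding strategy of [2]. Shrinking the graph first makes both of the dedicated FPT algorithms unnecessary. For cluster graphs we also avoid marking common neighbors inside the cliques, and the case analysis that goes with it.

4. For completeness we include the quadratic-vertex kernel for vertex covers. The argument is the known crown argument, and we claim no new idea for it.

We do not revisit the forbidden-pair problems of [2], or the extensions of the kernels in item 3 to other problems.

**Related work.** The proofs in [2] are the simplest earlier ones that we know for items 1–3. Jansen and Pieterse [9] adapted the directed construction to sparsification bounds, again using path gadgets with a center vertex and a bipartite starting problem. Jacob, Majumdar, and Raman [8, Section 3.5] present the vertex cover kernel through crown decompositions [4]. Weights can also be shrunk by the Frank–Tardos theorem [5], which we do not need.

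**Organization.** Section 2 fixes notation. Section 3 shows how to dispose of vertex weights, and Section 4 gives the kernels. The lower bounds are in Section 5, which is independent of Sections 3 and 4. Section 6 concludes.

## 2 Preliminaries

**Graphs.** Graphs and digraphs have no loops or parallel edges, but a digraph may contain two opposite arcs. We write $[n]=\{1,\dots,n\}$, and $A(D)$ for the arc set of a digraph $D$. A *modulator* to a graph class is a vertex set whose deletion leaves a member of the class.

A *cluster graph* is a graph whose components are cliques. A *bi-path* is a digraph that becomes a path when directions are forgotten and parallel edges are merged. A graph is *outerplanar* if it has a plane drawing with every vertex on the unbounded face. The *max leaf number* is the largest total number of leaves obtainable by choosing a spanning tree in each component.

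**Kernelization.** A *polynomial kernel* is a polynomial-time algorithm that maps an instance with parameter $\ell$ to an equivalent instance of the same problem, with size and parameter $\ell^{\mathcal O(1)}$. When such an algorithm decides its input, it outputs a fixed instance with the same answer.

**Cross-composition.** Like [2], we use the standard criterion for kernel lower bounds, which builds on [1, 7]. An equivalence relation on strings is *polynomial* if it is decidable in polynomial time and the strings of length at most $s$ fall into $s^{\mathcal O(1)}$ classes.

**Theorem 1** ([3])**.** *Let $L$ be NP-hard under Karp reductions, let $\mathcal R$ be a polynomial equivalence relation, and let $Q$ be a parameterized problem. Suppose that a polynomial-time algorithm maps any $\mathcal R$-equivalent strings $y_1,\dots,y_r$ to an instance of $Q$ that has parameter $(\max_i|y_i|+\log r)^{\mathcal O(1)}$ and is YES exactly when some $y_i$ lies in $L$. Then $Q$ has no polynomial kernel unless NP $\subseteq$ coNP/poly.*

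**Problems.** LONG CYCLE and LONG PATH ask for a cycle or path on at least $k$ vertices. Their Hamiltonian versions ask for one through all vertices. These problems are NP-complete for both graphs and digraphs (see [10] for Hamiltonian cycles). DISJOINT CYCLES asks for $k$ vertex-disjoint cycles. DISJOINT PATHS asks for vertex-disjoint paths joining $k$ given pairs of distinct terminals.

A vertex cover or modulator $X$ is part of the input, and the parameter is $\ell=|X|$. For the max leaf number, the parameter is a promised upper bound $\ell$, and any answer is allowed if the promise fails.

## 3 Removing vertex weights

A *weighted graph* has a positive integer weight on each vertex. The weight of a subgraph is the sum of its vertex weights. The following lemma is the binary encoding trick of [2], with exhaustive search in place of a problem-specific algorithm.

**Lemma 1.** *Given an integer $k$ and a weighted graph $H$ with $m$ vertices and total weight $W$, one can compute in time $(W+\log k)^{\mathcal O(1)}$ an instance of* LONG CYCLE *of size $m^{\mathcal O(1)}$ that is YES exactly when $H$ has a cycle of weight at least $k$.*

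*Proof.* If $k>W$, answer NO. If $W\ge 2^{m^2}$, there is time to try every edge subset of $H$. Otherwise $H$, its weights, and $k$ can be written in $\mathcal O(m^3)$ bits. The weighted question with binary numbers is in NP, so we apply a Karp reduction to LONG CYCLE. □

If $G'$ is the output graph, then $V(G')$ is a valid modulator and $|V(G')|$ is a valid bound on its max leaf number. For a polynomial kernel it therefore suffices to turn the input $G$ into an equivalent weighted graph with $\ell^{\mathcal O(1)}$ vertices and total weight at most $|V(G)|$.

## 4 Polynomial kernels

### 4.1 Parameterization by a vertex cover

Let $X$ be a vertex cover of $G$, and put $I=V(G)\setminus X$. A *label* is an ordered pair of elements of $X\cup\{*\}$. A vertex $p\in I$ *fits* the label $(u,v)$ if there are edges from $u$ to $p$ and from $p$ to $v$. A condition involving $*$ counts as satisfied. These definitions apply to both graphs and digraphs.

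**Reduction Rule 1.** Form the bipartite graph joining each label to the vertices of $I$ that fit it, and compute a maximum matching $M$. Delete the unmatched vertices of $I$ from $G$, obtaining $G'$.

**Lemma 2.** *Let $F\subseteq G$ be a vertex-disjoint union of cycles and paths, each with at least one edge. Then $G'$ contains a copy of $F$ in which the vertices of $X$ keep their places.*

*Proof.* Orient each path and cycle. Give each $p\in I\cap V(F)$ the label formed by its predecessor and successor, writing $*$ for a missing one. Every such label has an entry in $X$ that determines $p$, so the labels are distinct.

By Kőnig's theorem [12], the bipartite graph has a vertex cover $Z$ of size $|M|$. It consists of exactly one end of each edge of $M$. If the label of $p$ is in $Z$, replace $p$ by the partner of that label in $M$. These partners are distinct and lie outside $Z$. If the label is not in $Z$, then $p\in Z$. In that case $p$ is matched and differs from all replacements, and we keep it. □

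**Theorem 2.** LONG CYCLE, LONG PATH, DISJOINT CYCLES, DISJOINT PATHS, *and their directed versions have kernels with $\mathcal O(\ell^2)$ vertices when parameterized by a vertex cover.*

*Proof.* For DISJOINT PATHS every path meets $X$, so we first answer NO if $k>\ell$ and otherwise add the terminals to $X$. LONG PATH is trivial for $k\le1$. Now apply Rule 1, which is safe by Lemma 2 and leaves at most $|X|+(|X|+1)^2$ vertices. If $k$ exceeds this number, answer NO. □

### 4.2 Parameterization by max leaf number

The number of vertices of degree at least three is known to be linear in the max leaf number [6, 11]. A quadratic bound is enough here and has a direct proof.

**Lemma 3.** *A graph with max leaf number at most $\ell$ has maximum degree at most $\ell$, and at most $4\ell(\ell+1)$ vertices of degree at least three.*

*Proof.* Every forest in the graph extends to a choice of spanning trees for the components. A tree with an edge has $2+\sum_{\deg v\ge3}(\deg v-2)$ leaves. Extending a star shows that all degrees are at most $\ell$. Extending a maximal family of vertex-disjoint $K_{1,3}$ subgraphs shows that the family has at most $\ell$ members, and so at most $4\ell$ vertices. By maximality, each vertex of degree at least three is equal or adjacent to one of these vertices. □

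**Reduction Rule 2.** Give every vertex weight one, and apply the following operations exhaustively.

1. Delete a vertex of degree at most one.
2. Contract an edge that joins two vertices of degree two and lies in no triangle, adding their weights.

**Theorem 3.** LONG CYCLE *parameterized by the max leaf number has a polynomial kernel.*

*Proof.* Rule 2 preserves the cycles and their weights, raises no degree, and splits no component. In the resulting graph, every vertex of degree two has a neighbor of degree at least three or belongs to a triangle component. Under the promise there are at most $\ell$ triangle components, since each comes from a different component of $G$ containing an edge.

By Lemma 3, at most $4\ell(\ell+1)^2+3\ell$ vertices remain. If there are more, the promise has failed and we answer NO. Otherwise we apply Lemma 1. □

### 4.3 Parameterization by a modulator to cluster graphs

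Let $G-X$ be a cluster graph. We refer to its components as *the cliques*, and call a cycle on at least $k$ vertices a *solution*.

Solutions with at most one vertex in $X$ are easy to detect. A clique $K$ gives a cycle of length $|K|$ if $|K|\ge3$, and one of length $|K|+1$ if some vertex of $X$ has two neighbors in $K$. We may thus assume that every solution $C$ has at least two vertices in $X$. The components of $C-X$ are its *segments*. There are at most $\ell$ of them, and each runs inside one clique between two distinct vertices of $X$.

For distinct $u,v\in X$, let $\lambda_{uv}(K)$ be the largest number of interior vertices of a $u$–$v$ path with interior in $K$, or zero if there is no such path. It equals $|K|$ if there are distinct $p,q\in K$ adjacent to $u$ and $v$, respectively. Otherwise it is one or zero, according to whether $K$ contains a common neighbor of $u$ and $v$.

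**Reduction Rule 3.** Give every vertex weight one, and construct a weighted graph $H$ as follows.

1. For each pair $\{u,v\}\subseteq X$, select $\ell$ cliques with largest $\lambda_{uv}$, or all cliques if there are fewer. Delete the cliques that are never selected.
2. For each remaining clique $K$ and each $x\in X$, mark $2\ell$ neighbors of $x$ in $K$, or all of them if there are fewer.
3. In each remaining clique $K$, replace the set $U$ of unmarked vertices, if nonempty, by one vertex of weight $|U|$ adjacent exactly to the marked vertices of $K$. Call the resulting clique $K'$.

**Lemma 4.** *The graph $G$ has a solution if and only if $H$ has a cycle of weight at least $k$.*

*Proof.* A cycle of weight $t$ in $H$ gives a cycle of length $t$ in $G$: expand each new vertex into a path through the set it replaced.

Conversely, let $C$ be a solution. Suppose that a segment between $u$ and $v$ lies in a deleted clique. The other segments occupy at most $\ell-1$ of the $\ell$ cliques selected for $\{u,v\}$. We can therefore reroute this segment through an unoccupied selected clique without losing length. Repeating this puts all segments in selected cliques.

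Now treat each selected clique $K$ in turn. Call the edges of $C$ between $X$ and $K$ *attachments*. There are at most $2\ell$ of them, two for each segment in $K$. Remove these segments but retain their attachments.

Suppose that an attachment $\{x,p\}$ has an unmarked end $p\in K$. Then $x$ has at least $2\ell$ marked neighbors in $K$. Move this end to one of them that no other attachment currently uses. Repeat until all ends in $K$ are marked.

No move creates a coincidence of ends. Hence two attachments now share an end in $K$ only if they belong to a segment consisting of a single marked vertex. If all segments in $K$ are of this kind, restore them unchanged.

Otherwise some segment has two distinct ends. Join these by a path through all vertices of $K'$ that are not ends of other attachments. Rebuild every other segment from just its one or two ends. The new segments are disjoint and connect the same pairs of vertices of $X$ as before. Their total weight is $|K|$, so no weight is lost. □

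**Theorem 4.** LONG CYCLE *parameterized by a modulator to a cluster graph has a polynomial kernel.*

*Proof.* Rule 3 runs in polynomial time and is safe by Lemma 4. It leaves $X$ and at most $\ell^3$ cliques, each with at most $2\ell^2+1$ vertices. The total weight is at most $|V(G)|$. Apply Lemma 1. □

## 5 Lower bounds

We give a single composition, for the directed problem. Outside the modulator, its only cycles are disjoint 2-cycles. This is the property that carries the result over to outerplanar graphs.

### 5.1 Directed Hamiltonian Cycle with a modulator to bi-paths

> DIRECTED HAMILTONIAN CYCLE WITH A BI-PATH MODULATOR
> **Input:** A digraph $D$ and a set $X\subseteq V(D)$ whose deletion leaves a bi-path.
> **Parameter:** $|X|$.
> **Question:** Is there a directed cycle through all vertices of $D$?

**Theorem 5.** DIRECTED HAMILTONIAN CYCLE WITH A BI-PATH MODULATOR *has no polynomial kernel unless NP $\subseteq$ coNP/poly.*

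*Proof.* We apply Theorem 1 with DIRECTED HAMILTONIAN CYCLE as the language $L$, encoding digraphs by adjacency matrices. Malformed strings and digraphs with fewer than three vertices form one class, on which we compute the answer directly. Other inputs are equivalent if they have the same number of vertices.

So let $D_1,\dots,D_r$ be digraphs on the vertex set $V=\{0,1,\dots,n\}$. Construct $D^*$ in three steps.

1. Create a directed cycle, the *ring*, made of $r$ consecutive *blocks*. The vertices of block $i$, in order, are
$$p_{i,0},\quad p_{i,1},\,q_{i,1},\quad p_{i,2},\,q_{i,2},\quad\dots,\quad p_{i,n},\,q_{i,n},\quad q_{i,0}.$$

2. Add a *back arc* $(q_{i,v},p_{i,v})$ for all $i\in[r]$ and $v\in[n]$. Block $i$ now has the form
$$p_{i,0}\to p_{i,1}\rightleftarrows q_{i,1}\to p_{i,2}\rightleftarrows q_{i,2}\to\cdots\to p_{i,n}\rightleftarrows q_{i,n}\to q_{i,0}.$$

3. For each $v\in V$, add a vertex $x_v$ with an arc to $q_{i,v}$ for every $i$. For every $i$ and every $(v,w)\in A(D_i)$, add the arc $(p_{i,v},x_w)$.

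Let $X^*=\{x_0,\dots,x_n,p_{1,0}\}$. Then $D^*-X^*$ is a bi-path, $|X^*|=n+2$, and the construction takes polynomial time. It remains to show that $D^*$ is Hamiltonian exactly when some $D_i$ is.

Suppose that $D_i$ has a Hamiltonian cycle. Replace each of its arcs $(v,w)$ with $v\ne0$ by the path
$$x_v\to q_{i,v}\to p_{i,v}\to x_w.$$
Replace its arc $(0,w)$ by the path that goes from $x_0$ to $q_{i,0}$, follows the ring through all other blocks to $p_{i,0}$, and then goes to $x_w$. The resulting cycle visits every vertex of $D^*$ exactly once.

Conversely, let $C$ be a Hamiltonian cycle of $D^*$. The successor of $x_0$ on $C$ is $q_{i,0}$ for some $i$. Fix this $i$, and write $p_v,q_v$ for $p_{i,v},q_{i,v}$.

**Claim 1.** *The cycle $C$ uses the back arc $(q_v,p_v)$ for every $v\in[n]$.*

*Proof.* We use downward induction on $v$. The vertex $q_v$ has just two out-neighbors: $p_v$ and its successor on the ring. If $v=n$, that successor is $q_0$, which $C$ enters from $x_0$. If $v<n$, it is $p_{v+1}$, which $C$ enters from $q_{v+1}$ by induction. In both cases $C$ must go from $q_v$ to $p_v$. □

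Since $C$ contains no 2-cycle, it avoids $(p_v,q_v)$ for every $v\in[n]$. Thus it enters $q_v$ from its only other in-neighbor, $x_v$. It also avoids $(p_0,p_1)$, because it enters $p_1$ from $q_1$.

Consequently, for every $v\in V$, the cycle $C$ leaves $p_v$ by an arc added in Step 3. That arc leads to a vertex $x_{\pi(v)}$ with $(v,\pi(v))\in A(D_i)$. Distinct vertices have distinct successors on $C$, so $\pi$ is a permutation of $V$.

For every $v\neq0$ we have shown that $C$ contains the path
$$x_v\to q_v\to p_v\to x_{\pi(v)}.$$
A cycle of $\pi$ avoiding $0$ would therefore give a cycle inside $C$ that misses $x_0$, which is impossible. Hence $\pi$ has only one cycle, and this is a Hamiltonian cycle of $D_i$. □

### 5.2 Hamiltonian Cycle with a modulator to outerplanar graphs

> HAMILTONIAN CYCLE WITH AN OUTERPLANAR MODULATOR
> **Input:** A graph $G$ and a set $X\subseteq V(G)$ whose deletion leaves an outerplanar graph.
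> **Parameter:** $|X|$.
> **Question:** Is there a cycle through all vertices of $G$?

A *chain of hexagons* is obtained from a path by choosing vertex-disjoint subpaths on six vertices and joining the two ends of each by an edge. It is outerplanar: draw the path on a line and the added edges as semicircles above it. It is also a cactus graph of maximum degree at most three.

**Theorem 6.** HAMILTONIAN CYCLE WITH AN OUTERPLANAR MODULATOR *has no polynomial kernel unless NP $\subseteq$ coNP/poly, even when $G-X$ is a chain of hexagons.*

*Proof.* Apply the standard reduction [10] to the digraph $D^*$ above. Replace each vertex $a$ by a path $a^-a^\circ a^+$ and each arc $(a,b)$ by the edge $\{a^+,b^-\}$, obtaining a graph $G^*$.

A Hamiltonian cycle of $D^*$ expands to one of $G^*$. Conversely, a Hamiltonian cycle of $G^*$ contains every path $a^-a^\circ a^+$, since $a^\circ$ has degree two. All other edges join a plus vertex to a minus vertex. So in one of its two directions the cycle traverses every such path from minus to plus, and it contracts to a Hamiltonian cycle of $D^*$.

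Let $X$ consist of the $3(n+2)$ vertices that replace $X^*$. What remains of the ring is a spanning path of $G^*-X$. The only other edges of $G^*-X$ come from back arcs, and they join the ends of the disjoint subpaths
$$p_{i,v}^-\;p_{i,v}^\circ\;p_{i,v}^+\;q_{i,v}^-\;q_{i,v}^\circ\;q_{i,v}^+\qquad(i\in[r],\ v\in[n]).$$
Thus $G^*-X$ is a chain of hexagons, and Theorem 1 applies to the instance $(G^*,X)$. □

The directed construction of [2] uses triples $a\rightleftarrows b\rightleftarrows c$ where ours uses 2-cycles. The same reduction turns such a triple into a subdivision of $K_{2,3}$ with branch vertices $b^-$ and $b^+$, which is not outerplanar. This is why the change to 2-cycles saves the entire second composition.

**Corollary 1.** *Theorems 5 and 6 also hold for the corresponding versions of* HAMILTONIAN PATH, LONG PATH, *and* LONG CYCLE.

*Proof.* In $D^*$, split $x_0$ into a source with its outgoing arcs and a sink with its incoming arcs. In $G^*$, replace $x_0^\circ$ by two pendant vertices, one at $x_0^-$ and one at $x_0^+$. Put the new vertices in the modulator. In each case the new graph has a Hamiltonian path exactly when the old one has a Hamiltonian cycle. For long paths and cycles, take $k$ to be the number of vertices. □

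## 6 Conclusion

Both Hamiltonicity lower bounds of [2] follow from one composition, whose correctness rests on a single induction along a row of 2-cycles. The kernels for the max leaf number and for cluster graphs follow from elementary reduction rules and one lemma about weights.

Our argument uses the cycles outside the modulator in an essential way, since a Hamiltonian cycle is forced into the modulator to avoid closing them. It therefore does not answer the question of [2] whether HAMILTONIAN CYCLE has a polynomial kernel when parameterized by a feedback vertex set.
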